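# A self-contained proof that Axiom A is C¹-dense for Benedicks–Carleson toy models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matheus, Moreira and Pujals proved that Axiom A holds on a $C^1$-open and dense set of Benedicks–Carleson toy models. Their proof rests on the Pujals–Sambarino theorem and on Moreira's theorem about stable intersections of Cantor sets. We give an elementary proof that uses neither. The main new step is an explicit rescaling of the gaps of the vertical Cantor set, after which a generic curve over that set misses any given porous set.

## 1. Introduction

Let $Q=[-1,1]\times[0,1]$ and let $\Delta=\{x=0\}$ be the critical line. A *toy model* [BC, MMP] is a map
$$F(x,y)=\big(f(x,y),\,K_{\operatorname{sgn}x}(y)\big)$$
with the following properties.

- The function $f:Q\to[-1,1]$ is $C^1$, and each $f(\cdot,y)$ is increasing on $[-1,0]$ and decreasing on $[0,1]$.
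- The maps $K_+:[0,1]\to[0,a]$ and $K_-:[0,1]\to[b,1]$ are $C^1$ diffeomorphisms, with $a<b$, $K_+(0)=0$, $K_-(0)=1$ and $\lambda:=\max|K_\pm'|<1$.

The space $\mathcal D^1$ of toy models carries the $C^1$ topology of $(f,K_+,K_-)$. A point of $\Delta$ has the two images $(f(0,y),K_\pm(y))$, so orbits may branch.

The non-wandering set $\Omega$ is defined as usual. (In [MMP] half-neighbourhoods are used on $\Delta$. This changes nothing here, since our $\Omega$ will miss $\Delta$.) The map is *Axiom A* if $\Omega$ is hyperbolic and is the closure of the periodic points. A *sink* will mean a hyperbolic attracting periodic orbit disjoint from $\Delta$.

**Theorem** ([MMP, Theorem B]). *There is an open and dense set $\mathcal V\subset\mathcal D^1$ such that every $F\in\mathcal V$ is Axiom A.*

This is the main theorem of [MMP]. That paper also shows, by Newhouse's method, that the $C^2$ analogue is false. We do not revisit that example.

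### Previous work

The only proof I know is the one in [MMP]. It has four components.

1. Hyperbolicity away from $\Delta$ comes from the theorem of Pujals and Sambarino [PS] on dominated splittings. The recent work [CP] on critical sets also obtains hyperbolicity through [PS].
2. The hyperbolic set is enlarged to a locally maximal one, and its stable foliation is straightened on a Markov partition.
3. Moreira's theorem [Mo] is applied repeatedly, in an induction over iterates. Its own proof uses a dimension estimate for multiple intersections and a second induction, with new perturbations at each stage.
4. The map is flattened near $\Delta$. A Kupka–Smale argument and Newhouse's no-cycle theorem finish the proof.

### What is new

The proof below uses no theorem beyond textbook analysis and algebra. It makes three perturbations, each once.

- **Change $K_\pm$** so that, with countably many exceptions, every point of the Cantor set lies in pieces arbitrarily small compared with the adjacent gaps (§4). This is done by one formula, without reference to $f$ or to a second Cantor set. It replaces components 2 and 3.
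- **Make $f$ a generic polynomial** on each side of a strip around $\Delta$ (§5). One Gronwall estimate reduces hyperbolicity to counting disjoint intervals. This replaces component 1.
- **Cut off the top of $f$** at a generic level (§6).

The resulting map satisfies an open condition that implies Axiom A directly (§3).

Several ideas are borrowed. Flattening near the critical line comes from [J, MMP]. Distorting gaps by $C^1$-small changes and sliding small pieces into holes come from [U, Mo]. Lemma 4 is a form of Krieger's marker lemma [K]. Section 5 follows the scheme of Mañé's one-dimensional theorem [Ma; MS, Chapter III]. The choice of times in Lemma 1 is due to Pliss [Pl].

## 2. Two elementary tools

We use the maximum norm, and balls are taken relative to the domain of the map. The letters $c,C$ denote positive constants that may change from line to line. Write $p_i=(x_i,y_i)=F^i(p)$. Along an orbit on which $f_x\ne0$,
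$$DF^n(p)=\begin{pmatrix}A_n&B_n\\0&D_n\end{pmatrix},\qquad A_n=\prod_{i<n}f_x(p_i),\qquad |D_n|\le\lambda^n,\qquad \frac{B_n}{A_n}=\sum_{i<n}\frac{f_y(p_i)D_i}{A_{i+1}}.\tag{1}$$
The product defines $A_n(p)$ for every $p$. It vanishes if the orbit meets $\Delta$ before time $n$.

Let $Y$ be a compact set disjoint from $\Delta$ on which $f_x\neq0$. Say that $Y$ has *rate above $\theta$* if there are $c>0$ and $\theta'>\theta$ such that $|A_n(p)|\ge c\,\theta'^n$ whenever $p_0,\dots,p_{n-1}\in Y$.

**Lemma 1.**

(a) *If every point whose orbit stays in $Y$ has $|A_n|>\theta^n$ for some $n\ge1$, then $Y$ has rate above $\theta$.*

(b) *If $Y$ contains no sink, then $Y$ has rate above every $\theta\in(0,1)$.*

*Proof.* (a) By compactness there are $N$ and $\theta'>\theta$ such that every point of $Y$ either leaves $Y$ within $N$ steps or has $|A_n|>\theta'^n$ for some $1\le n\le N$. Cut an orbit segment into blocks of the second kind and a remainder of length at most $N$.

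(b) Let $\beta>0$ be the supremum of the $\theta$ for which $Y$ has rate above $\theta$, and suppose $\beta<1$. By (a), some orbit in $Y$ has $|A_n(p)|\le\beta^n$ for all $n$. Choose $\alpha>1$ with $\kappa:=\alpha^4\max(\beta,\lambda)<1$.

The sequence $|A_n(p)|/(\alpha\beta)^n$ tends to $0$, so infinitely many of its terms dominate all later ones. At each such time $m$,
$$c(\beta/\alpha)^j\le|A_j(p_m)|\le(\alpha\beta)^j\qquad(j\ge0).$$
Suppose the orbit of $q$ stays within a small fixed distance of that of $p_m$ before time $j$. Then these bounds hold for $q$ up to time $j$, with $\alpha^2$ in place of $\alpha$, and (1) gives $\|DF^j(q)\|\le C(j+1)\kappa^j$. The right side is bounded. By induction on $j$, the estimate therefore holds for all $j$ on a closed ball $B(p_m,\rho)$, with $\rho$ independent of $m$.

Take two such times with $m'-m$ large and $|p_{m'}-p_m|<\rho/2$. Then $F^{m'-m}$ contracts $B(p_m,\rho)$ into itself. So the orbit of $p$ converges to a sink, which lies in $Y$. This is a contradiction. ∎

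This proof uses only the triangular form of the map near $Y$, so it also applies to the horseshoe of §5.

Words and sequences are over the alphabet $\{+,-\}$, positions start at $0$, and $\sigma$ is the shift. Call a word *$N$-sparse* if it has length $N!+1$ and its first and last letters differ.

**Lemma 2.** *Two occurrences of the same $N$-sparse word start more than $N$ apart. A sequence that is not eventually periodic contains some $N$-sparse word infinitely often.*

*Proof.* Two occurrences at distance $d\le N$ would give the word period $d$. Since $d$ divides $N!$, its end letters would agree. If $N$-sparse words occur only finitely often in $\omega$, then $\omega_i=\omega_{i+N!}$ for all large $i$. ∎

## 3. An open set of Axiom A maps

For a word $w=w_0\dots w_{n-1}$ put $K_w=K_{w_0}\circ\dots\circ K_{w_{n-1}}$. The intervals $I_w=K_w([0,1])$ are the *cylinders* of level $n$, and the intervals $\Gamma_w=K_w((a,b))$ are the *gaps*. Removing all gaps from $[0,1]$ leaves a Cantor set $\mathcal K$. The set $X=[-1,1]\times\mathcal K$ is forward invariant. It contains $\Omega$, because no gap returns to itself.

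Let $\mathcal B$ be the set of points all of whose orbits converge to sinks. Define $\mathcal V$ as the set of $F\in\mathcal D^1$ with $\max|f|<1$ such that
$$\text{every }p\in X\text{ lies in }\mathcal B\text{ or has }|A_n(p)|>1\text{ for some }n\ge1.\tag{2}$$

**Proposition 3.** *The set $\mathcal V$ is open, and every $F\in\mathcal V$ is Axiom A.*

*Proof.* **Openness.** A sink has arbitrarily small compact trapping neighbourhoods, and each is still attracted to a sink for nearby maps. If $p\in\mathcal B$, König's lemma gives an $n$ such that the finite set $F^n(p)$ lies in the interior of a finite union of such neighbourhoods. A limit of orbit segments is an orbit segment, so the same holds for all nearby maps and points.

It follows that the condition $p\in\mathcal B$ is open in $(F,p)$. It also follows that the orbits starting near $p$ stay in a compact subset of $\mathcal B$ and reach only finitely many sinks, and that $\Omega\cap\mathcal B$ consists of the sinks. The condition $|A_n(p)|>1$ is open in $(F,p)$ too. Since $X$ is compact and varies continuously with $F$, the set $\mathcal V$ is open.

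**Finitely many sinks.** Let $F\in\mathcal V$ and $Z=X\setminus\mathcal B$. By (2), $f_x\ne0$ on the compact set $Z$. Hence $Z$ misses $\Delta$ and $F(Z)\subset Z$. By Lemma 1(a), $Z$ has rate above $1$. Choose $N$ and an open neighbourhood $W$ of $Z$ on which $|A_l|>3$ for $N\le l<2N$. Every sink meets the compact set $X\setminus W\subset\mathcal B$, so there are finitely many sinks.

**Density of periodic points.** Let $p\in\Omega\cap Z$ be non-periodic. Take orbit segments $(x_i,y_i)_{0\le i\le n}$ whose two ends tend to $p$. Then $n\to\infty$. The segments approach $Z$ uniformly, since otherwise they would accumulate on a point of $\mathcal B$ and could not return to $p$.

Let $y_0^*$ be the fixed point of the composition of the maps $K_\pm$ along a segment, and let $y_i^*$ be its successive images. Then $|y_i^*-y_i|\le|y_n-y_0|/(1-\lambda)\to0$. For any small fixed $\rho$, the intervals
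$$J_i=[x_i-\rho,x_i+\rho]\times\{y_i^*\}$$
eventually lie in $W$. Cut $[0,n]$ into blocks with lengths in $[N,2N)$. On a block $[i,i+l]$, the map $F^l$ expands $J_i$ by more than $3$ and sends its centre to within $o(1)$ of the centre of $J_{i+l}$. So the image covers $J_{i+l}$, and on the last block it covers $J_0$. By the intermediate value theorem $J_0$ contains a periodic point. As $\rho$ is arbitrary, periodic points are dense in $\Omega$.

**Hyperbolicity.** The set $\Omega\cap Z$ is thus the closure of its periodic points. Since $F$ is injective and continuous off $\Delta$, it maps this set bijectively onto itself. The horizontal direction is invariant and uniformly expanded there. The function
$$s(p)=-\sum_{i\ge0}f_y(p_i)D_i/A_{i+1}$$
is continuous on $Z$, and $DF(p)\,(s(p),1)=D_1(p)\,(s(p_1),1)$. So $(s,1)$ spans an invariant, uniformly contracted complement. ∎

It remains to prove that $\mathcal V$ is dense.

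## 4. First perturbation: a lacunary Cantor set

A cylinder $I\ne[0,1]$ is *$M$-isolated* if each gap adjacent to it has length at least $M|I|$. In particular $|I|\le1/M$. Call $\mathcal K$ *lacunary* if, with countably many exceptions, each of its points lies in an $M$-isolated cylinder for every $M$.

**Lemma 4 (markers).** *For every $N$ there is a set of words of a common length at least $N$, called $N$-markers, such that:*

(i) *in any word, distinct occurrences of $N$-markers start more than $N$ apart;*

(ii) *every sequence that is not eventually periodic contains infinitely many such occurrences.*

*Proof.* List the $N$-sparse words as $u_1,\dots,u_r$. Mark positions of a two-sided sequence in $r$ stages. At stage $i$, mark each starting position of $u_i$ that is more than $N$ away from all marks of earlier stages.

By Lemma 2 the marks are more than $N$ apart. Every occurrence of an $N$-sparse word starts within $N$ of a mark. The rule commutes with the shift, and whether a position is marked depends only on the letters within distance $L=rN+N!$. Take as markers the words of length $2L+1$ whose central position gets marked. Extending a word or a one-sided sequence arbitrarily to a two-sided one gives (i) and, by Lemma 2, (ii). ∎

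**Proposition 5.** *The pairs $(K_+,K_-)$ with lacunary Cantor set are $C^1$-dense.*

*Proof.* We may assume that $K_\pm$ are $C^2$. Then $\log|K_w'|$ has oscillation at most $C\sum_i\lambda^i$, so $|\Gamma_w|\ge c|I_w|$ for all $w$. Hence the cylinders of level $n$ have total length at most $(1-c)^n$, and $\mathcal K$ has measure zero.

**Rescaling the gaps.** Fix a large $J$. Let $\mathcal M_j(w)$ be the set of positions at which a $4^j$-marker occurs in $w$, and put
$$\Phi(w)=\sum_{j\ge J}\ \sum_{i\in\mathcal M_j(w)}2^{-j}\min(i,4^j).$$
This is a finite sum, and it vanishes if $w$ is shorter than $4^J$. Give $\Phi$ the value $\Phi(w)$ on the gap $\Gamma_w$, and define
$$h(y)=\int_0^ye^{-\Phi}\Big/\int_0^1e^{-\Phi}.$$
Then $h$ is a homeomorphism of $[0,1]$, and $h\to\mathrm{id}$ uniformly as $J\to\infty$.

**The perturbation is small.** Prefixing a letter $s$ to $w$ moves every marker one place to the right, and a new marker at position $0$ has weight $0$. Therefore
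$$\Phi(sw)-\Phi(w)=\psi(w):=\sum_{j\ge J}2^{-j}\,\#\{i\in\mathcal M_j(w):i<4^j\}.$$
By Lemma 4(i), each count is $0$ or $1$, so $0\le\psi\le2^{1-J}$.

The formula for $\psi$ also makes sense for the infinite addresses of points of $\mathcal K$. So $\psi$ is a function on $[0,1]$, constant on each gap. Each summand depends on boundedly many initial letters. Hence the oscillation of $\psi$ on cylinders of level $n$ tends to $0$ uniformly.

By change of variables, $h\circ K_s\circ h^{-1}$ is an indefinite integral of
$$d_s=(e^{-\psi}K_s')\circ h^{-1},$$
and $d_s\to K_s'$ uniformly as $J\to\infty$. The function $d_s$ is continuous except for jumps at the ends of the gaps $h(\Gamma_w)$. These jumps are at most $2^{1-J}$, and they tend to $0$ as the length of $w$ grows.

On each gap, add to $d_s$ a continuous function of integral zero that cancels the two jumps and is bounded by the larger of them. The result is continuous. Integrating it gives a $C^1$ map $\widehat K_s$ that equals $h\circ K_s\circ h^{-1}$ on $h(\mathcal K)$ and tends to $K_s$ in $C^1$ as $J\to\infty$. The cylinders and gaps of $(\widehat K_+,\widehat K_-)$ are $h(I_w)$ and $h(\Gamma_w)$.

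**The new Cantor set is lacunary.** Only countably many addresses are eventually periodic. Take any other address and any $j\ge J$. By Lemma 4(ii), it has a prefix $w$ that ends with a $4^j$-marker starting at a position at least $4^j$. This marker contributes $2^j$ to $\Phi(w)$.

On the gaps inside $I_w$ we have $\Phi\ge\Phi(w)$. A gap adjacent to $I_w$ is $\Gamma_{w'}$ for a proper prefix $w'$ of $w$, and it satisfies $\Phi(w')\le\Phi(w)-2^j$ and $|\Gamma_{w'}|\ge c|I_w|$. So $h(I_w)$ is $ce^{2^j}$-isolated. ∎

Call a closed set $S\subset\mathbb R\times[0,1]$ *porous* if there are $c,r_0>0$ with the following property. For every $p\in S$ and $0<r<r_0$, some point $q=p+(t,0)$ with $|t|\le r$ has $\operatorname{dist}(q,S)\ge cr$. Points and compact $C^1$ graphs $x=\gamma(y)$ are porous.

**Lemma 6.** *Let $\mathcal K$ be lacunary, $S$ porous and $s\in\{+,-\}$. The functions $v\in C^1[0,1]$ such that $(v(y),K_s(y))\notin S$ for all $y\in\mathcal K$ form an open and dense set.*

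*Proof.* Openness follows from compactness. For density, start with any $v$. The horizontal slices of $S$ are nowhere dense. By Baire's theorem, after adding a small constant to $v$, the compact set
$$\mathcal K_S=\{y\in\mathcal K:(v(y),K_s(y))\in S\}$$
contains none of the countably many exceptional points.

Let $M$ be large. Cylinders are relatively open in $\mathcal K$, and any two are nested or disjoint. So $\mathcal K_S$ is covered by finitely many disjoint $M$-isolated cylinders $I$, each containing a point $y_I\in\mathcal K_S$.

Apply porosity at $(v(y_I),K_s(y_I))$ with $r=(\|v'\|_\infty+2)|I|/c$. This gives a number $t_I$ with $|t_I|\le C|I|$ and $(v(y)+t_I,K_s(y))\notin S$ for all $y\in I$. Let $t$ be a $C^1$ function that equals $t_I$ on each $I$, falls to zero within the nearer halves of the adjacent gaps, and vanishes elsewhere. Those gaps have length at least $M|I|$, so we can take $\|t\|_{C^1}\le C/M$. Then $v+t$ has the required property. ∎

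## 5. Second perturbation: expansion away from the critical line

**Proposition 7.** *Suppose that $\max|f|<1$ and that $f_x\ne0$ off $\Delta$. Let $0<\varepsilon<1$. After an arbitrarily $C^1$-small change of $f$ alone, which keeps these properties, $f$ is smooth on $\{|x|\ge\varepsilon\}$, and every orbit staying in this set converges to a sink or has $\sup_n|A_n|=\infty$.*

*Proof.* **Step 1: extend to a polynomial horseshoe.** Extend $f$ from $[\varepsilon/2,1]\times[0,1]$ to a $C^1$ function $e_+$ on $[0,2]\times[0,1]$ with
$$\partial_xe_+<0,\qquad e_+(0,y)>2,\qquad e_+(2,y)<-2.$$
For example, put $f(1+t,y)=2f(1,y)-f(1-t,y)$ and add a suitable non-increasing function of $x$ that vanishes on $[\varepsilon/2,1]$. Define $e_-$ on $[-2,0]\times[0,1]$ symmetrically.

Approximate $e_\pm$ in $C^1$ by polynomials of degree at most $d$, where $d\ge2$. Transfer the change to $f$ with a cutoff equal to $0$ for $|x|\le\varepsilon/2$ and $1$ for $|x|\ge\varepsilon$. On $Q\cap\{|x|\ge\varepsilon\}$, the map $F$ now agrees with
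$$H(x,y)=(e(x,y),K_{\operatorname{sgn}x}(y)),\qquad e=e_{\operatorname{sgn}x}.$$
So it suffices to prove the dichotomy for the $H$-orbits that stay in $R=[-2,2]\times[0,1]$. For the rest of the proof, (1) refers to $H$.

For a nonempty word $w$ of length $n$, composing the branches of $H$ along $w$ fixes a unique height $y_w$, independent of $e_\pm$. At that height the composition is a polynomial $\varphi_w(x)$. The discriminant of $\varphi_w(x)-x$, taken in degree $d^n$, is a polynomial in the coefficients of $e_\pm$. It is nonzero for $e_\pm=x^d$. Choosing the coefficients outside countably many proper algebraic sets, we may assume that
$$\text{every }\varphi_w(x)-x\text{ has only simple roots.}\tag{3}$$

Let $R_w$ be the set of $p$ with $p_0,\dots,p_n\in R$ and $\operatorname{sgn}x_i=w_i$ for $i<n$. Each horizontal slice of $R_w$ is an interval that $H^n$ maps diffeomorphically onto a slice of $R$. For a sequence $\omega$, let $R_\omega$ be the intersection of the $R_w$ over its prefixes. These sets are disjoint, and their left-to-right order is the same at all heights. We order sequences accordingly.

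**Step 2: compare widths at different heights.** The left and right edges of the sets $R_w$, including those of $R$, are $C^1$ graphs $x=\gamma(y)$. Call them *walls*. Orbits of points on walls leave $R$. Apply Lemma 1(b) to $R_+\cup R_-$ with the basins of sinks removed. This set has rate above $\lambda$, so by (1) the slopes $\gamma'=-B_n/A_n$ are uniformly bounded.

We claim that, for some $L$, any two walls satisfy
$$|\gamma'(y)-\tilde\gamma'(y)|\le L\,|\gamma(y)-\tilde\gamma(y)|.$$
Put $\ell=|\gamma(y)-\tilde\gamma(y)|$ and fix a small $\rho$. If $\ell\ge\rho$, the claim holds for large $L$ because slopes are bounded. If $\ell<\rho$, then either both walls are the same edge of $R$, or both lie in the same $R_s$ with $s\in\{+,-\}$.

In the latter case $H$ maps them into walls $\gamma_1,\tilde\gamma_1$ of shorter words. At height $K_s(y)$ these are at distance at most $(1+C\rho)|e_x(\gamma(y),y)|\,\ell$. Differentiating $e(\gamma(y),y)=\gamma_1(K_s(y))$ gives $\gamma'=(K_s'\gamma_1'-e_y)/e_x$. By induction on word length,
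$$|\gamma'(y)-\tilde\gamma'(y)|\le\big(\lambda(1+C\rho)L+C\big)\ell,$$
with $C$ independent of $\rho$ and $L$. This is at most $L\ell$ if $\rho$ is small and $L$ is then large. The claim follows.

A *band* $T$ is the region between two distinct walls or pointwise limits of walls. Let $|T|$ be the length of its bottom slice. By the claim and Gronwall's inequality, every slice of $T$ has length within a factor $\exp L$ of $|T|$.

Suppose that $H$ maps each slice of a band $T_i$ onto a slice of a band $T_{i+1}$, for $0\le i<m$, and that $\sum_{i<m}|T_i|\le16$. Since $\log|e_x|$ is Lipschitz on each half of $R$, the oscillation of $\log|A_m|$ on each slice of $T_0$ is bounded. Hence, with a uniform constant,
$$C^{-1}\frac{|T_m|}{|T_0|}\le|A_m|\le C\,\frac{|T_m|}{|T_0|}\quad\text{on }T_0.\tag{4}$$

**Step 3: long periods give large multipliers.** *There are numbers $\mu_n\to\infty$ such that, whenever $\omega$ has least period $n$, the set $R_\omega$ contains a fixed point of $H^{2n}$ with $|A_{2n}|\ge\mu_n$.*

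Since we may move along the periodic orbit, we can assume that $\omega$ is the largest of its shifts. Let $w$ be its prefix of length $2n$. Then $H^{2n}$ preserves horizontal orientation on $R_w$, so it fixes the right endpoint $q$ of the slice of $R_\omega$ at height $y_w$.

Let $T_{2n}$ be the band between the right edge of $R_\omega$ and $\{x=2\}$. Then $|T_{2n}|\ge c$. Pull it back along $w$ to get bands $T_{2n-1},\dots,T_0$. The band $T_i$ abuts $R_{\sigma^i\omega}$. By the maximality of $\omega$, the interiors of its slices meet none of the $n$ sets $R_{\sigma^j\omega}$. Each interval complementary to these sets at height $0$ therefore contains the interior of the bottom slice of at most four of $T_0,\dots,T_{2n-1}$. So $\sum_{i<2n}|T_i|\le16$, and (4) gives
$$|A_{2n}(q)|\ge c/|T_0|.$$

The band $T_0=T_0(\omega)$ is the part of $R_w$ to the right of $R_\omega$. We show that these bands are disjoint for different $\omega$. Let $\omega'>\omega$ be another periodic sequence that is the largest of its shifts. Suppose it begins with $w$, and write $\omega'=w^j\zeta$ with $j$ maximal. Since $w$ preserves orientation, $\zeta>\omega$. As $\zeta$ does not begin with $w$, the set $R_\zeta$ lies to the right of $R_w$. Thus $\zeta>\omega'$, a contradiction.

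So $R_{\omega'}$, and with it $T_0(\omega')$, lies to the right of $R_w$. It follows that $\sum_\omega|T_0(\omega)|\le4$. Hence $|T_0(\omega)|\to0$ as the period grows, which proves the assertion.

**Step 4: itineraries that are not eventually periodic.** Take $N$ large. By Lemma 2, some $N$-sparse word $u$ occurs infinitely often in the itinerary. Two consecutive occurrences span a word $zu$, where $z$ has length $m>N$ and $u$ occurs in $zu$ exactly at positions $0$ and $m$.

Put $T_i=R_{\sigma^i(zu)}$. The bands $T_1,\dots,T_m$ are disjoint. Indeed, if $\sigma^j(zu)$ were a prefix of $\sigma^i(zu)$ with $1\le i<j\le m$, then $u$ would also occur at position $m-j+i$. So (4) applies.

The sequence $z^\infty$ begins with $zu$, and therefore has least period $m$. Step 3 gives a point $q\in R_{z^\infty}$ with $|A_m(q)A_m(H^mq)|\ge\mu_m$. Both $q$ and $H^mq$ lie in $T_0$. By (4), $|A_m|\ge c\sqrt{\mu_m}\ge2$ on all of $T_0$, provided $N$ is large. So $|A_n|$ at least doubles from each occurrence of $u$ to the next, and is unbounded.

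**Step 5: eventually periodic itineraries.** After some iterates the itinerary is $w^\infty$, where $w$ has length $n$ and preserves orientation. Then $y_{jn}\to y_w$.

Suppose that $x_{jn}$ does not converge. By (3), some $\xi$ strictly between its lower and upper limits is not fixed by $\varphi_w$. If $\varphi_w(\xi)>\xi$, then by monotonicity $x_{jn}\ge\xi$ implies $x_{(j+1)n}>\xi$ for all large $j$. This contradicts the choice of $\xi$. The case $\varphi_w(\xi)<\xi$ is symmetric.

So the orbit converges to a periodic orbit. Its multiplier $A_n$ is positive and, by (3), different from $1$. Either this periodic orbit is a sink, or the horizontal derivative along our orbit tends to infinity. ∎

**Lemma 8.** *Let $Z\subset Q\setminus\Delta$ be compact and forward invariant under $F$, with rate above $1$. If $f$ is $C^2$ near $Z$, then $Z$ is porous.*

*Proof.* The set $Z$ contains no horizontal segment, since the iterates of such a segment would grow without bound. Fix a small $\rho$. By compactness there is $\rho'>0$ such that every horizontal segment of length $\rho/2$ in $Q$ has a point at distance at least $\rho'$ from $Z$.

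Given $p\in Z$ and $r<\rho$, let $n$ be the first time at which $r|A_n(p)|\ge\rho$. Uniform expansion gives $r\sum_{i\le n}|A_i(p)|\le C\rho$, with $C$ independent of $\rho$. We claim that for $q\in B(p,2r)$ and $i\le n$,
$$\tfrac12\le A_i(q)/A_i(p)\le2,\qquad\|DF^i(q)\|\le C|A_i(p)|.$$
The first estimate up to time $i$ implies the second, by (1). The second bounds the sum of the diameters of the images of the ball up to time $i$ by $C\rho$. Since $\log|f_x|$ is Lipschitz near $Z$ and $\rho$ is small, this gives the first estimate at time $i+1$. The claim follows by induction.

Take a horizontal segment of length $r$ in $Q$ with endpoint $p$. Its image under $F^n$ has length at least $\rho/2$, so it contains a point $F^n(q)$ at distance at least $\rho'$ from $Z$. The map $F^n$ is $(C\rho/r)$-Lipschitz on $B(p,2r)$ and sends $Z$ into $Z$. Hence $\operatorname{dist}(q,Z)\ge r\min(1,\rho'/(C\rho))$. ∎

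## 6. Third perturbation: cutting off the top

We now prove that $\mathcal V$ is dense. Start with any $F\in\mathcal D^1$ and any $\delta>0$. Replacing $f$ by $(1-t)f-tx^2/2$ for a small $t>0$, we may assume that $\max|f|<1$ and that $f_x\ne0$ off $\Delta$. By Proposition 5 we may assume that $\mathcal K$ is lacunary.

Choose $0<\eta<\delta$ so small that $f(0,y)-3\eta>-1$ and
$$|f_x(x,y)|<\delta,\quad|f_y(x,y)-f_y(0,y)|<\delta\qquad\text{whenever }f(x,y)\ge f(0,y)-3\eta.\tag{5}$$
Then choose a small $\varepsilon$ such that $f(x,y)>f(0,y)-\eta$ for $|x|\le2\varepsilon$. These conditions are $C^1$-open, so we may also assume the conclusion of Proposition 7.

**Choice of the level.** Let $Z$ be the set of points whose orbit stays in $\{|x|\ge2\varepsilon\}$ and does not converge to a sink. It is compact and forward invariant. By Proposition 7 and Lemmas 1(a) and 8, it is porous.

The points of $\{|x|<1\}$ whose orbit meets $\Delta$ are covered by countably many compact $C^1$ graphs $x=\gamma(y)$. This follows from the implicit function theorem, since $A_n\ne0$ at the first meeting time $n$. There are also only countably many sinks.

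By Lemma 6 and Baire's theorem, there is a function $v$ with
$$\|v-(f(0,\cdot)-2\eta)\|_{C^1}<\eta$$
such that the compact set
$$\Sigma=\{(v(y),K_s(y)):y\in\mathcal K,\ s=\pm\}$$
contains no point of $Z$, no point whose orbit meets $\Delta$, and no point of a sink.

Let $P=\{(x,y)\in Q:f(x,y)>v(y)\}$. This open set contains $\{|x|\le2\varepsilon\}$, and the inequalities in (5) hold on it. No sink meets its boundary in $Q$, since the next point of that sink would lie in $\Sigma$.

**The cut.** For $\tau>0$, define
$$\chi_\tau(t)=\begin{cases}t,&t\le0,\\ \tau(1-e^{-t/\tau}),&t\ge0,\end{cases}\qquad g_\tau=v+\chi_\tau(f-v),\qquad G_\tau=(g_\tau,K_{\operatorname{sgn}x}).$$
The function $\chi_\tau$ is $C^1$, with $0<\chi_\tau'\le1$. So $G_\tau\in\mathcal D^1$, $\max|g_\tau|<1$, and $\partial_xg_\tau\ne0$ off $\Delta$.

Outside $P$, the maps $G_\tau$ and $F$ agree, together with their derivatives. On $P$ we have $|g_\tau-f|\le3\eta$ and
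$$\nabla(f-g_\tau)=(1-\chi_\tau')\,(f_x,\ f_y-v').$$
By (5), $\|g_\tau-f\|_{C^1}=O(\delta)$ uniformly in $\tau$. It remains to verify (2) for $G_\tau$ when $\tau$ is small.

**Orbits that enter $P$.** By the choice of $v$, the $F$-orbit of a point of $\Sigma$ never meets $\Delta$. It either enters $P$, or stays outside $P$ and converges to a sink disjoint from $\overline P$. Such a sink has a trapping neighbourhood on which every $G_\tau$ equals $F$.

As $\tau\to0$, the functions $g_\tau$ converge uniformly to the continuous function $\min(f,v)$, which equals $f$ outside $P$. By compactness of $\Sigma$, there are therefore an integer $N$, a number $\rho>0$ and a compact set $P_1\subset P$ such that, for all small $\tau$:

> Every $G_\tau$-orbit starting within $\rho$ of $\Sigma$ reaches $P_1$ or a trapping neighbourhood of a sink in fewer than $N$ steps. Up to and including that time it stays in $\{|x|\ge\rho\}$.

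Now $G_\tau$ maps $P\cap X$ to within $\tau$ of $\Sigma$, and this holds for both images of a point of $\Delta$. Suppose that some $G_\tau$-orbit starting in $P\cap X$ does not converge to a sink. Then after its first step it stays in $\{|x|\ge\rho\}$ and visits $P_1$ at least once in every $N$ steps.

On $P_1$ we have $\partial_xg_\tau\to0$ uniformly as $\tau\to0$, while $|\partial_xg_\tau|\le|f_x|$ everywhere. So, for small $\tau$, we have $|A_N|\le1/2$ all along any such orbit. By Lemma 1(b), the closure of its tail contains a sink. The orbit then converges to that sink, a contradiction.

Hence every point of $X$ whose $G_\tau$-orbit enters $P$ lies in $\mathcal B(G_\tau)$.

**Orbits that never enter $P$.** Such an orbit is an $F$-orbit in $\{|x|\ge2\varepsilon\}$, with the same derivatives. By Proposition 7, either $|A_n|>1$ for some $n$, or the orbit converges to a sink of $F$. In the second case the sink lies outside $P$, so it is also a sink of $G_\tau$.

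Thus $G_\tau\in\mathcal V$. Since $\delta$ was arbitrary, $\mathcal V$ is dense. Together with Proposition 3, this proves the Theorem. ∎
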